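\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\widetilde{M}}
\DeclareMathOperator{\var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of BV continuity]{A short proof of BV continuity for the \\ uncentered Hardy--Littlewood maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A45, 42B25, 46E35}
\keywords{Maximal operators; continuity; bounded variation}

\begin{abstract}
We give a short proof that the uncentered Hardy--Littlewood maximal operator is continuous on $BV(\R)$, a theorem of Gonz\'alez-Riquelme and Kosz. The main step compares the maximal function with one explicit competitor.
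\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The uncentered Hardy--Littlewood maximal function of $f\in L^1_{\rm loc}(\R)$ is
$$
\M f(x):=\sup_{I\ni x}\frac1{|I|}\int_I|f|,
$$
where $I$ runs over bounded open intervals. The regularity theory of maximal operators goes back to Kinnunen \cite{Kinnunen}, who showed that the centered operator is bounded on $W^{1,p}(\R^d)$ for $p>1$. Sublinearity is lost after differentiation, so continuity is a separate problem. For $1<p<\infty$ it was solved by Luiro \cite{Luiro}.

\subsection{The endpoint $p=1$}
Tanaka \cite{Tanaka} bounded $\|(\M f)'\|_1$ by a multiple of $\|f'\|_1$, and Kurka \cite{Kurka} did the same for the centered operator. We work in the space $BV(\R)$ of functions $f:\R\to\R$ for which
$$
\var(f):=\sup_{x_0<\dots<x_n}\ \sum_{k=1}^n|f(x_k)-f(x_{k-1})|
$$
is finite, with the norm $\|f\|_{BV}:=|f(-\infty)|+\var(f)$. Aldaz and P\'erez L\'azaro showed that $\M$ acts on this space.

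\begin{theoremA}[{\cite[Theorem 2.5]{AP}}]
If $f\in BV(\R)$, then $\M f$ is absolutely continuous and $\var(\M f)\le\var(f)$.
\end{theoremA}

This is the only result about maximal functions that we use without proof. It is also used in \cite{GRK}.

\subsection{Continuity at the endpoint}
Carneiro, Madrid and Pierce \cite{CMP} proved that $f\mapsto(\M f)'$ is continuous from $W^{1,1}(\R)$ to $L^1(\R)$, and asked in their Question B whether continuity persists on $BV(\R)$. Gonz\'alez-Riquelme and Kosz \cite{GRK} showed that it does.

\begin{theorem}\label{main}
If $f,f_j\in BV(\R)$ and $\|f_j-f\|_{BV}\to0$, then $\|\M f_j-\M f\|_{BV}\to0$.
\end{theorem}

Related results for Sobolev data concern radial functions \cite{CGRM}, operators of convolution type \cite{GR1} and centered operators \cite{GR2,Long}. We know of no proof of Theorem \ref{main} other than the one in \cite{GRK}, and the purpose of this note is to give a simpler one.

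As in \cite{GRK}, we combine control of $\var(\M f_j)$ with pointwise convergence of derivatives. The first of these is the hard part there. It requires an exact formula for $\var(f)-\var(|f|)$, a local form of Theorem A, uniform estimates at infinity, and a comparison of several nested partitions. We replace all of this by the following observation. Up to a boundary term, $\M f_j$ has the least variation among the functions lying between $|f_j|$ and $\M f_j$, and one such function is
\begin{equation}\label{competitor}
v_j:=\max\big\{|f_j|,\ \M f-\delta_j\big\},\qquad \delta_j:=\sup_\R|f_j-f|.
\end{equation}
Since $v_j$ no longer involves $\M f_j$, its variation can be estimated by two general properties of $\var$: lower semicontinuity and the lattice inequality. Table \ref{table} compares the two proofs.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\centering
\caption{The two proofs (numbering of \cite{GRK} as in the arXiv version)}
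\label{table}
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{GRK} & Here\\
\hline
Variation of $|f_j|$ & Lemmas 4 and 5 & not needed\\
Behavior of $\M f_j$ at infinity & Lemmas 2, 6 and 7 & not needed\\
Variation of $\M f_j$ & Proposition 8 & Lemmas \ref{lattice} and \ref{comparison}, Proposition \ref{variation}\\
Derivative of $\M f_j$ & Lemmas 9--12 & Lemmas \ref{formula} and \ref{pointwise}\\
\hline
\end{tabular}
\end{table}

The new ingredient is the use of the competitor \eqref{competitor}; the other tools are known in some form. Lemma \ref{lattice} is classical, and pairing it with lower semicontinuity is a familiar device in the calculus of variations. Lemma \ref{comparison} expresses the principle behind \cite{Tanaka,AP}, that the peaks of $\M f$ come from peaks of $|f|$, and its proof selects points as in \cite[Proposition 8]{GRK}. Lemmas \ref{formula} and \ref{pointwise} condense arguments of \cite{Luiro,CMP,GRK}. The last step is a variant of the Brezis--Lieb argument \cite{BL} used in \cite{CMP,GRK}.

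\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum of $a$ and $b$. Each sum in the definition of $\var$ involves finitely many points, so
\begin{equation}\label{lsc}
\var(g)\le\liminf_{j\to\infty}\var(g_j)\qquad\text{whenever }g_j\to g\text{ pointwise.}
\end{equation}
An average over $(a,b)\ni x$ is a convex combination of the averages over $(a,x)$ and $(x,b)$, and each of these is a limit of averages over open intervals containing $x$. Therefore
\begin{equation}\label{onesided}
\M f(x)=\sup_{h\in\R\setminus\{0\}}\frac1h\int_x^{x+h}|f|.
\end{equation}
If $f\in BV(\R)$ is right-continuous, then letting $h\downarrow0$ and $h\to\pm\infty$ gives
\begin{equation}\label{below}
|f(x)|\le\M f(x)\quad\text{and}\quad|f(\pm\infty)|\le\M f(x)\qquad\text{for every }x\in\R.
\end{equation}

Throughout this subsection $f,f_j\in BV(\R)$ are right-continuous and satisfy
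\begin{equation}\label{H}
\delta_j:=\sup_\R|f_j-f|\to0\qquad\text{and}\qquad\var(f_j)\to\var(f).
\end{equation}
We put $u:=\M f$ and $u_j:=\M f_j$. The averages of $|f_j|$ and $|f|$ over any interval differ by at most $\delta_j$, so
\begin{equation}\label{uniform}
\sup_\R|u_j-u|\le\delta_j.
\end{equation}

We begin with the lattice inequality.

\begin{lemma}\label{lattice}
If $p,q\in BV(\R)$, then $\var(p\vee q)+\var(p\wedge q)\le\var(p)+\var(q)$.
\end{lemma}

\begin{proof}
Let $s=p+q$ and $d=p-q$. Then $p,q$ are the functions $\frac12(s\pm d)$, while $p\vee q,\,p\wedge q$ are $\frac12(s\pm|d|)$. Write $\Delta$ for the increment between two given points. The identity $|a+b|+|a-b|=2(|a|\vee|b|)$ yields
$$
|\Delta(p\vee q)|+|\Delta(p\wedge q)|=|\Delta s|\vee\big|\Delta|d|\big|\le|\Delta s|\vee|\Delta d|=|\Delta p|+|\Delta q|.
$$
Now sum over a common refinement of a partition for $p\vee q$ and one for $p\wedge q$, and take suprema.
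\end{proof}

The next lemma is the minimizing property described in the introduction.

\begin{lemma}\label{comparison}
Let $g\in BV(\R)$, $U=\M g$ and $\eta\ge0$. If $v:\R\to\R$ satisfies $|g|\le v\le U\le v+\eta$ everywhere, then
$$
\var(U)\le\var(v)+2\eta.
$$
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and points $x_0<\dots<x_n$ with $S:=\sum_{k=1}^n|U(x_k)-U(x_{k-1})|>0$. After deleting some points, without changing $S$, we may assume that the increments of $U$ are nonzero and alternate in sign. The points are then alternately peaks and valleys.

If $x_k$ is a peak with $0<k<n$, choose an interval $I\ni x_k$ such that
$$
\frac1{|I|}\int_I|g|>\max\big\{U(x_k)-\varepsilon,\ U(x_{k-1}),\ U(x_{k+1})\big\}.
$$
Then $I$ contains neither $x_{k-1}$ nor $x_{k+1}$, so $I\subset(x_{k-1},x_{k+1})$. Since $v\ge|g|$, there is $y_k\in I$ with $v(y_k)>U(x_k)-\varepsilon$. For every other $k$ put $y_k=x_k$. No two peaks are adjacent, so $y_0<\dots<y_n$.

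We have $v(y_k)\le U(x_k)$ at the valleys, $v(y_k)>U(x_k)-\varepsilon$ at the interior peaks, and $v(y_k)\ge U(x_k)-\eta$ at a peak with $k\in\{0,n\}$. Each term of $S$ is the value at a peak minus the value at an adjacent valley, and each endpoint occurs in just one term. Hence
$$
S\le\sum_{k=1}^n|v(y_k)-v(y_{k-1})|+n\varepsilon+2\eta\le\var(v)+n\varepsilon+2\eta.
$$
Let $\varepsilon\to0$ and then take the supremum over the points.
\end{proof}

Together, these two lemmas control the variation of $u_j$.

\begin{proposition}\label{variation}
We have $\limsup_{j\to\infty}\var(u_j)\le\var(u)$.
\end{proposition}

\begin{proof}
We build the competitor \eqref{competitor} in two steps:
$$
w_j:=(u-\delta_j)\vee f_j,\qquad v_j:=w_j\vee(-f_j)=(u-\delta_j)\vee|f_j|.
$$
By \eqref{below} and \eqref{uniform}, $|f_j|\le v_j\le u_j\le v_j+2\delta_j$. Lemma \ref{comparison}, followed by two applications of Lemma \ref{lattice}, gives
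\begin{align*}
\var(u_j)&\le\var(v_j)+4\delta_j\\
&\le\var(u)+2\var(f_j)-\var\big((u-\delta_j)\wedge f_j\big)-\var\big(w_j\wedge(-f_j)\big)+4\delta_j.
\end{align*}
Since $|f|\le u$, we have the pointwise limits $w_j\to u$, $(u-\delta_j)\wedge f_j\to f$ and $w_j\wedge(-f_j)\to-f$. By \eqref{lsc}, each of the two subtracted variations has lower limit at least $\var(f)$. As $\var(f_j)\to\var(f)$ and $\delta_j\to0$, the claim follows.
\end{proof}

We turn to derivatives. The functions $|f|$, $|f_j|$, $u$, $u_j$ have bounded variation, so at almost every point all of them are differentiable. Fix such a point $x$. For $g\in\{f,f_1,f_2,\dots\}$ define
$$
A_g(h):=\frac1h\int_x^{x+h}|g|\quad(0<|h|<\infty),\qquad A_g(0):=|g(x)|,\qquad A_g(\pm\infty):=|g(\pm\infty)|.
$$
The function $A_g$ is continuous on the compact interval $[-\infty,\infty]$, and by \eqref{onesided} its maximum is $\M g(x)$.

\begin{lemma}\label{formula}
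Let $h$ be a maximum point of $A_g$. Then
$$
(\M g)'(x)=\begin{cases}\dfrac{\M g(x)-|g(x)|}{h}&\text{if }0<|h|<\infty,\\[2mm] 0&\text{if }h\in\{0,\pm\infty\}.\end{cases}
$$
\end{lemma}

\begin{proof}
If $\varphi$ is differentiable at $x$, $\varphi\le\M g$ near $x$ and $\varphi(x)=\M g(x)$, then $(\M g)'(x)=\varphi'(x)$. In each case \eqref{onesided} or \eqref{below} supplies such a function. For $0<|h|<\infty$ take
$$
\varphi(y)=\frac1{x+h-y}\int_y^{x+h}|g|,\qquad\text{so that}\qquad\varphi'(x)=\frac{A_g(h)-|g(x)|}{h}.
$$
For $h=\pm\infty$ take the constant $\varphi=|g(\pm\infty)|$. For $h=0$ take $\varphi=|g|$. In this last case $A_g(t)=A_g(0)+\frac t2\varphi'(x)+o(t)$ as $t\to0$, and $A_g$ is maximal at $0$, so $\varphi'(x)=0$.
\end{proof}

\begin{lemma}\label{pointwise}
We have $u_j'\to u'$ almost everywhere on the set $\{u'\ne0\}$.
\end{lemma}

\begin{proof}
Let $x$ be as above, with $u'(x)\neq0$. By Lemma \ref{formula}, every maximum point $h$ of $A_f$ is finite and nonzero, and equals $(u(x)-|f(x)|)/u'(x)$. In particular, $h$ is unique. Let $h_j$ be a maximum point of $A_{f_j}$. Since $|A_{f_j}-A_f|\le\delta_j$, every limit point of $(h_j)$ in $[-\infty,\infty]$ maximizes $A_f$. Thus $h_j\to h$, and for large $j$ Lemma \ref{formula} gives
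\[
u_j'(x)=\frac{u_j(x)-|f_j(x)|}{h_j}\longrightarrow\frac{u(x)-|f(x)|}{h}=u'(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}

\begin{proof}
Replacing $g\in BV(\R)$ by its right-continuous version $\lim_{n\to\infty}g(\cdot+1/n)$ is a linear operation. It changes $g$ only on a countable set, so it preserves $\M g$. It also preserves $g(-\infty)$ and, by \eqref{lsc}, does not increase the variation. We may therefore assume that $f$ and all $f_j$ are right-continuous. Then \eqref{H} holds, because $\delta_j$ and $|\var(f_j)-\var(f)|$ are both at most $\|f_j-f\|_{BV}$.

For real $a,b$ we have
$$
|a-b|\le|a|-|b|+2\big(|b|\wedge|a-b|\big),
$$
which is the triangle inequality whichever term realizes the minimum. Take $a=u_j'$ and $b=u'$, and integrate. Since $u_j$ and $u$ are absolutely continuous by Theorem A, we get
$$
\var(u_j-u)\le\var(u_j)-\var(u)+2\int_\R|u'|\wedge|u_j'-u'|.
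$$
The integrand is dominated by $|u'|\in L^1(\R)$ and tends to $0$ almost everywhere by Lemma \ref{pointwise}, so the integral tends to $0$. Proposition \ref{variation} now gives $\var(u_j-u)\to0$. Finally, $|u_j(-\infty)-u(-\infty)|\le\delta_j\to0$ by \eqref{uniform}.
\end{proof}

\subsection{Concluding remarks}
Convergence in norm was used only to obtain \eqref{H}. We have therefore proved a stronger statement.

\begin{theorem}\label{stronger}
Let $f,f_j\in BV(\R)$ be right-continuous. If $f_j\to f$ uniformly and $\var(f_j)\to\var(f)$, then $\|\M f_j-\M f\|_{BV}\to0$.
\end{theorem}

In particular, the maximal functions may converge in norm when the original functions do not.

\begin{example}
Let $f(x)=(1-|x|)\vee0$ and $f_j(x)=f(\lfloor jx\rfloor/j)$. The step functions $f_j$ are right-continuous and converge to $f$ uniformly, and $\var(f_j)=\var(f)=2$. Hence $\|\M f_j-\M f\|_{BV}\to0$, although $\|f_j-f\|_{BV}=4$ for every $j$.
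\end{example}

\end{document}
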